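# The Motion of Widely Separated Bodies in MOND

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the $N$-body equations of MOND from the collisionless Boltzmann equation and from the Euler equations, coupled to the field equation of Bekenstein and Milgrom. Any number of widely separated bodies of arbitrary masses, each close to a ground state, move like point masses. The error is a power of the ratio between size and separation. We assume no symmetry, and the limiting motion depends neither on the interpolation function nor on the internal structure of the bodies. We also prove that the $N$-body equations are well posed up to collisions. As an application, the orbit of a wide binary obeys Milgrom's two-body force law.

## 1 Introduction

Almost every computation of an orbit begins by replacing extended bodies with points. In Newtonian gravity this step is supported by the superposition principle. Modified Newtonian Dynamics (MOND; Milgrom 1983), which changes the law of gravity below an acceleration $a_0$, has no such principle. The constituents of a body may feel accelerations far above $a_0$ while the body as a whole is supposed to follow the modified law. Felten (1984) pointed out that the original prescription does not even conserve momentum.

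Bekenstein & Milgrom (1984) answered with a Lagrangian field theory, now called AQUAL. They showed that the acceleration of a bound system in a constant external field does not depend on its structure. Milgrom (1994, 1997, 2014) studied the energy of $N$ pointlike bodies and found that two of them, a large distance $\ell$ apart, attract each other with the force
$$\frac23\,\frac{\sqrt{Ga_0}}{\ell}\Big[(m_1+m_2)^{3/2}-m_1^{3/2}-m_2^{3/2}\Big].\tag{1.1}$$
These results are applied, for example, to galaxy groups (Milgrom 1998) and to the orbit of the Milky Way and Andromeda (Zhao et al. 2013).

The arguments behind them are static. They compute the force on a mass distribution that is assumed to consist of small, disjoint bodies. They leave open whether a solution of the evolution equations keeps this form, although bodies can be heated, lose mass and exchange it. The mathematical work on MOND that we know concerns spherical equilibria (Rein 2015), their stability under spherical perturbations (Frenkler 2024a), and the foundations of the quasi-linear theory (Frenkler 2024b). We are not aware of an earlier dynamical derivation of the $N$-body equations, even for $N=2$.

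We give such a derivation for every $N$. Its general scheme, a renormalized energy combined with the balance of momentum and a Gronwall argument, is that of the theory of Ginzburg–Landau vortices (Bethuel, Brezis & Hélein 1994; Colliander & Jerrard 1998; Jerrard 1999; Jerrard & Spirn 2008). Two difficulties are new here. Masses, unlike the degrees of vortices, are not quantized, and moving mass from a light body to a heavy one releases energy. Moreover, the field equation degenerates wherever the field vanishes. We overcome these difficulties with Propositions 3.3 and 4.1.

Sections 1.1 and 1.2 describe the results informally. Section 2 develops the potential theory. Section 3 shows that the energy confines the mass, and Section 4 estimates the force. The main theorem is proved in Section 5. Section 6 discusses its assumptions, and Section 7 applies it to a binary. The appendix constructs the collisionless solutions that we use.

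### 1.1 Main results and basic ideas – Collisionless bodies

We set $G=a_0=1$. The potential $U$ of a density $\rho$ on $\mathbb R^3$ solves
$$\operatorname{div}\big(\mu(|\nabla U|)\nabla U\big)=4\pi\rho.\tag{1.2}$$

**Assumptions on $\mu$.** $\mu\in C^1([0,\infty))$, and

- ($\mu$1) $\mu(s)=s+O(s^2)$ as $s\to0$, and $\mu(s)\to1$ as $s\to\infty$;
- ($\mu$2) $0\le\mu'(s)\le C(1+s)^{-3/2}$.

The usual choices $s/(1+s)$ and $s/\sqrt{1+s^2}$ are included. A stellar system is described by a solution $f\ge0$ of
$$\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad\rho=\int f\,dv.\tag{1.3}$$

Fix masses $m_1,\dots,m_N>0$ with sum $M$. For distinct points $a=(a_1,\dots,a_N)$, let $U_a$ solve $\operatorname{div}(|\nabla U_a|\nabla U_a)=4\pi\sum m_i\boldsymbol\delta_{a_i}$. With $\Omega(s,R):=B_R\setminus\bigcup_i\overline{B_s(a_i)}$, put
$$W(a):=\lim_{s\to0,\,R\to\infty}\Big[\frac23M^{3/2}\log R-\frac23\sum_im_i^{3/2}\log s-\frac1{6\pi}\int_{\Omega(s,R)}|\nabla U_a|^3\Big].\tag{1.4}$$
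The $N$-body equations are
$$m_i\ddot b_i=-\nabla_iW(b),\qquad i=1,\dots,N.\tag{1.5}$$

Our bodies are close to *ground states*. These are minimizers of the total energy plus a Casimir functional $\iint\Phi(f)$ at fixed mass.

**Assumptions on $\Phi$.** $\Phi\in C^1([0,\infty))$, $\Phi(0)=\Phi'(0)=0$, and

- ($\Phi$1) $\Phi$ is strictly convex;
- ($\Phi$2) $\Phi(f)\ge cf^{1+1/k}$ for large $f$, with $0<k<3/2$.

**Theorem 1.1.** *The force $-\nabla W$ is locally Lipschitz continuous away from collisions. Let $b$ solve (1.5) on $[0,t^*)$, staying bounded and away from collisions. For small $\varepsilon>0$, place at each point $b_i(0)/\varepsilon$ a ground state of mass $m_i$ with velocity $\dot b_i(0)$. Perturbations whose excess energy is bounded by a positive power of $\varepsilon$ are allowed. Then (1.2), (1.3) has a global weak solution that balances momentum and does not gain energy. For every such solution,*
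$$\varepsilon^{-3}\rho(t/\varepsilon,\cdot/\varepsilon)-\sum_im_i\boldsymbol\delta_{b_i(t)}$$
*is bounded by a positive power of $\varepsilon$ in the bounded Lipschitz norm, for $t<\min\big(t^*,c\sqrt{\log(1/\varepsilon)}\big)$.*

The precise statements are Proposition 2.5, Theorem 5.3 and Proposition A.1. The accelerations inside the bodies need not be small.

To explain the idea, take the separation as the unit of length and put $L=\log(1/\varepsilon)$. A body of size $\varepsilon$ sits in a potential well of depth about $\sqrt m\,L$. Lifting a mass $\delta$ out of it therefore costs an energy of order $\delta L$.

This energy has two possible sources. First, escaped matter may fall into the deeper well of another body. The energy bounds the mean speed of this traffic, and we find that it amplifies errors by at most $e^{C\sqrt L\,t}$. This factor grows more slowly than every power of $1/\varepsilon$.

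Second, escaped matter perturbs the forces and so draws on the orbital energy. To close the argument we need this perturbation to be linear in $\delta$, up to a logarithm. The usual monotonicity estimate gives only a smaller power of $\delta$. We obtain the linear bound from a weighted Poincaré inequality that needs no information on the zeros of the field.

### 1.2 Main results and basic ideas – Fluid bodies

A gas with density $\rho$ and velocity $u$ obeys
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=-\rho\nabla U,\tag{1.6}$$
with pressure $P=\rho\Psi'(\rho)-\Psi(\rho)$.

**Assumptions on $\Psi$.** $\Psi\in C^1([0,\infty))$, $\Psi(0)=\Psi'(0)=0$, and

- ($\Psi$1) $\Psi$ is strictly convex;
- ($\Psi$2) $\Psi(\rho)\ge c\rho^{1+1/n}$ for large $\rho$, with $0<n<3$;
- ($\Psi$3) $\Psi(\lambda\rho)\le\lambda^C\Psi(\rho)$ for $\lambda\ge1$.

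Ground states now minimize the potential energy plus $\int\Psi(\rho)$.

**Theorem 1.2.** *The estimate of Theorem 1.1 holds for fluid bodies, for every weak solution of (1.2), (1.6) in conservation form that does not gain energy.*

Both theorems have the same proof, which uses only the balance of mass, momentum and energy. In the collisionless case we use the reduction of Rein (2007) and put
$$\Psi(\rho):=\inf\Big\{\int\Big(\tfrac12|v|^2g+\Phi(g)\Big)dv\ :\ g\ge0,\ \int g\,dv=\rho\Big\}.\tag{1.7}$$
This function satisfies ($\Psi$1) and ($\Psi$2) with $n=k+3/2$ (Rein 2007, Lemma 2.3). Replacing $g(v)$ by $g(\lambda^{-1/3}v)$ gives ($\Psi$3).

## 2 Potential theory

From now on, lengths and times are measured in units of $1/\varepsilon$, where $0<\varepsilon\le1$. Masses, velocities and potentials are unchanged. The equations keep their form, with
$$\mu_\varepsilon(s):=\mu(\varepsilon s)/\varepsilon,\qquad\Psi_\varepsilon(\rho):=\varepsilon^{-3}\Psi(\varepsilon^3\rho),\qquad\Phi_\varepsilon(f):=\varepsilon^{-3}\Phi(\varepsilon^3f).$$
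We put $\mu_0(s):=s$ and $L:=\log(1/\varepsilon)$.

The constants $c,C>0$, and those hidden in $\approx$, never depend on $\varepsilon$. We write $S_R:=B_{2R}\setminus B_R$, and $w_S$ for the mean of $w$ over $S$. We fix a smooth $0\le\chi\le1$ that equals $1$ on $B_1$ and is supported in $B_{3/2}$, and put $\chi_R:=\chi(\cdot/R)$.

### 2.1 The field in vacuum

For $p,q\in\mathbb R^3$ let
$$F(p):=\frac1{4\pi}\int_0^{|p|}\mu_\varepsilon(s)s\,ds,\qquad A(p):=\nabla F(p),$$
$$Q(p):=A(p)\cdot p-F(p),\qquad T(p):=A(p)\otimes p-F(p)I,$$
$$\mathcal B(p,q):=F(p)-F(q)-A(q)\cdot(p-q),\qquad D(p,q):=\mu_\varepsilon(|p|+|q|)\,|p-q|^2.$$
An index $0$ means $\varepsilon=0$, so $Q_0(p)=|p|^3/6\pi$. The field equation reads $\operatorname{div}A(\nabla U)=\rho$. The tensor $T$ is the stress of the field (see Milgrom 1997), and for smooth solutions $\operatorname{div}T(\nabla U)=\rho\nabla U$.

Our assumptions give
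$$\mu_\varepsilon(s)\approx\min(s,1/\varepsilon),\qquad|\mu_\varepsilon(s)-s|\le C\varepsilon s^2,\qquad0\le s\mu_\varepsilon'(s)\le C\mu_\varepsilon(s).\tag{2.1}$$
The eigenvalues of the Hessian of $F$ are thus comparable to $\mu_\varepsilon(|p|)$. Consequently,
$$\begin{gathered}(A(p)-A(q))\cdot(p-q)\approx\mathcal B(p,q)\approx D(p,q)\ge cF(p-q),\\ D(p,q)\le CD(p,z)+CD(z,q).\end{gathered}\tag{2.2}$$
Directly from the definitions,
$$Q(p)-Q(q)=q\cdot(A(p)-A(q))+\mathcal B(q,p).\tag{2.3}$$

Let $\varphi_q(s):=\mu_\varepsilon(|q|+s)s^2$, so that $D(p,q)\approx\varphi_q(|p-q|)$. For $s\ge0$ and $0<\theta\le1$,
$$|A(p)-A(q)|\,s\le\frac C\theta D(p,q)+C\theta\varphi_q(s),\qquad\int_{S_R}\varphi_q\Big(\frac{|w-w_{S_R}|}R\Big)\le C\int_{S_R}\varphi_q(|\nabla w|).\tag{2.4}$$
For the first inequality, distinguish whether $|p-q|\le\theta s$ or not. For the second, bound $|w-w_{S_R}|$ by the Riesz potential of $|\nabla w|$ and use Jensen's inequality. This is possible because $\varphi_q$ is comparable to a convex doubling function.

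The next lemma is Lemma 5.1 of Lieberman (1991). Its constants depend only on the last constant in (2.1).

**Lemma 2.1 (Interior regularity).** *There is $\varsigma>0$ with the following property. If $\operatorname{div}A(\nabla U)=0$ on $B_R$ and $F(\nabla U)\in L^1(B_R)$, then $U\in C^1(B_R)$ and*
$$\sup_{B_{R/2}}F(\nabla U)\le\frac C{R^3}\int_{B_R}F(\nabla U),\qquad R^\varsigma[\nabla U]_{C^\varsigma(B_{R/4})}\le C\sup_{B_{R/2}}|\nabla U|.$$

Let $Y_m$ be the radial function with $A(\nabla Y_m)=mx/(4\pi|x|^3)$. For $|x|\ge\varepsilon$ we have $|\nabla Y_m|\approx1/|x|$ and $\nabla Y_m=\sqrt m\,x/|x|^2+O(\varepsilon/|x|^2)$.

**Lemma 2.2 (The field in a wide empty shell).** *Let $0\le\varepsilon\le s_1<s_2\le\infty$ and $\Lambda\ge1$. On $\{s_1<|x|<s_2\}$, suppose that $A(\nabla U)$ is divergence free with outward flux $m>0$, and that $\int D(\nabla U,\nabla Y_m)\le\Lambda$. Then, with $C$ and $\gamma\in(0,1]$ depending only on $\mu$ and $m$,*
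$$\Big|\nabla U(x)-\sqrt m\,\frac x{|x|^2}\Big|\le\frac{C\Lambda^{1/2}}{|x|}\Big(\frac{s_1}{|x|}+\frac{|x|}{s_2}\Big)^\gamma,\qquad4s_1\le|x|\le s_2/4.$$

*Proof.* We use hole filling (Widman 1971). Let $w=U-Y_m$, $s_1\le s$ and $2s\le t\le s_2/2$. Define $\psi$ as $w_{S_s}+(1-\chi_s)(w-w_{S_s})$ on $S_s$, as $w_{S_t}+\chi_t(w-w_{S_t})$ on $S_t$, and as $w$ in between.

The function $\psi$ is constant on each of the two boundary spheres, and the fluxes of $U$ and $Y_m$ agree. Hence $\int(A(\nabla U)-A(\nabla Y_m))\cdot\nabla\psi=0$. By (2.2) and (2.4),
$$\int_{2s<|y|<t}D(\nabla U,\nabla Y_m)\le C\int_{S_s\cup S_t}D(\nabla U,\nabla Y_m).$$
The left side is therefore at most $C/(C+1)$ times the integral over $\{s<|y|<2t\}$. Put $\vartheta=s_1/|x|+|x|/s_2$. Iteration gives, for some $\gamma_0>0$,
$$|x|^{-1}\int_{B_{|x|/2}(x)}|\nabla w|^2\le C\Lambda\vartheta^{\gamma_0}.$$

On the same ball $\int F(\nabla U)\le C\Lambda$. Since $\varepsilon\le|x|$, Lemma 2.1 shows that $\nabla w$ has Hölder seminorm at most $C\Lambda^{1/2}|x|^{-1-\varsigma}$ on $B_{|x|/8}(x)$. Averaging over $B_{\theta|x|}(x)$, with $\theta\le1/8$, yields
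$$|x|\,|\nabla w(x)|\le C\Lambda^{1/2}\big(\theta^\varsigma+\theta^{-3/2}\vartheta^{\gamma_0/2}\big).$$
Take $\theta=\vartheta^{\gamma_0/6}/8$. ∎

### 2.2 Potential and potential energy

In this subsection $\varepsilon>0$. For a function $\sigma$ define
$$\Theta(\sigma):=\int|\sigma|\big(L+\log(2+|x|)\big)^{2/3},\qquad\|\sigma\|_*:=\varepsilon^{1/2}\big(\|\sigma\|_1+\|\sigma\|_{6/5}\big),$$
$$\mathcal N(\sigma):=\Theta(\sigma)+\Theta(\sigma)^{3/2}+\|\sigma\|_*^2.$$

**Lemma 2.3.** *Let $1\le R\le\infty$, $w_{B_1}=0$ and $\mathcal F:=\int_{B_R}F(\nabla w)<\infty$. If $\sigma$ vanishes outside $B_R$, then for every $\theta>0$,*
$$\int|\sigma w|\le C(1+\mathcal F^{1/3})\Theta(\sigma)+C\mathcal F^{1/2}\|\sigma\|_*\le\theta\mathcal F+C_\theta\,\mathcal N(\sigma).$$

*Proof.* Compare both $w(x)$ and $w_{B_1}$ with the mean over $B_R\cap B_{2+|x|}$. This gives
$$|w(x)|\le C\int_{B_R\cap B_{2+|x|}}|\nabla w(y)|\Big(\frac1{|x-y|^2}+\frac1{(1+|y|)^2}\Big)dy.\tag{2.5}$$
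Write $|\nabla w|=p_1+p_2$, where $p_1$ is the part on $\{|\nabla w|\le1/\varepsilon\}$. By (2.1), $\|p_1\|_3^3+\varepsilon^{-1}\|p_2\|_2^2\le C\mathcal F$.

The integral of $p_1(y)|x-y|^{-2}$ over $B_\varepsilon(x)$ is at most $C$. By Hölder's inequality, the remaining contribution of $p_1$ is at most $C\|p_1\|_3(L+\log(2+|x|))^{2/3}$. By the Hardy–Littlewood–Sobolev and Cauchy–Schwarz inequalities, the contribution of $p_2$ has norm at most $C\|p_2\|_2$ in $L^6+L^\infty$. This proves the first inequality, and the second is Young's. ∎

Let $\mathcal R_m$ be the set of $0\le\rho\in L^1\cap L^{6/5}$ with mass $m$ and $\int|x|\rho<\infty$. Let $\bar\rho$ be the homogeneous ball of radius $1$ and mass $m$, and let $\bar U$ be its radial potential. Let $\mathcal D$ be the vector space of all $w\in H^1_{loc}$ with $\int\varphi_{\nabla\bar U}(|\nabla w|)<\infty$.

**Lemma 2.4.** *For $\rho\in\mathcal R_m$ there is exactly one $U=U_\rho\in\bar U+\mathcal D$ with $\operatorname{div}A(\nabla U)=\rho$ and $U_{B_1}=0$. The potential energy*
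$$E(\rho):=\lim_{R\to\infty}\Big[\frac23m^{3/2}\log R-\int_{B_R}Q(\nabla U_\rho)\Big]$$
*exists. If $\rho'\in\mathcal R_m$, $U'=U_{\rho'}$ and $\sigma=\rho'-\rho$, then*
$$\int(A(\nabla U')-A(\nabla U))\cdot\nabla w=-\int\sigma w\quad\text{for all }w\in\mathcal D,\tag{2.6}$$
$$\int D(\nabla U',\nabla U)\le C\mathcal N(\sigma),\tag{2.7}$$
$$E(\rho')=E(\rho)+\int\sigma U-\int\mathcal B(\nabla U,\nabla U').\tag{2.8}$$

*Proof.* Minimize the convex functional
$$\int\mathcal B(\nabla\bar U+\nabla w,\nabla\bar U)+\int(\rho-\bar\rho)w$$
over $w\in\mathcal D$ with $w_{B_1}=0$. By (2.2) and Lemma 2.3, the first term is bounded along a minimizing sequence, so a subsequence converges weakly in $H^1_{loc}$. The first term is lower semicontinuous. The second converges, because Lemma 2.3 makes its tails uniformly small. The minimizer gives the solution $\bar U+w$, up to a constant.

Now let $U,U'\in\bar U+\mathcal D$ be any solutions for $\rho,\rho'$, and put $h=A(\nabla U')-A(\nabla U)$. For $w\in\mathcal D$ or $w=U$, testing with $\chi_R(w-w_{S_R})$ gives
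$$\int\chi_R\,(h\cdot\nabla w+\sigma w)=w_{S_R}\int\chi_R\sigma-\int(w-w_{S_R})\,h\cdot\nabla\chi_R.$$
By Lemma 2.3, $w_{S_R}=O(\log R)$, while $\int\chi_R\sigma=O(1/R)$. By (2.4), both the last integral and $\int_{S_R}|h||\nabla w|$ are bounded by
$$\frac C\theta\int_{S_R}\big(D(\nabla U,\nabla\bar U)+D(\nabla U',\nabla\bar U)\big)+C\theta\int_{S_R}\varphi_{\nabla\bar U}(|\nabla w|).$$
As $R\to\infty$ the first integral tends to zero and the second stays bounded. Since $\theta$ is arbitrary, $\int_{B_R}h\cdot\nabla w\to-\int\sigma w$.

For $w\in\mathcal D$ this is (2.6). The choice $w=U'-U$ gives uniqueness and, with Lemma 2.3, also (2.7). The choice $w=U$ and (2.3) give (2.8), provided one of the two energies exists. Finally, $E(\bar\rho)$ exists by the expansion of $\nabla Y_m$. ∎

By uniqueness, $E$ is invariant under translations. Indicating the dependence on $\varepsilon$ for a moment, we also have
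$$E_\varepsilon\big(\varepsilon^{-3}\rho(\cdot/\varepsilon)\big)=E_1(\rho)-\tfrac23m^{3/2}L.\tag{2.9}$$

### 2.3 Point masses

Fix $0<d\le1\le R_0$, and put $R_1:=4R_0+4$ and
$$\mathcal A:=\{a\ :\ |a_i|\le R_0,\ |a_i-a_k|\ge7d\text{ for }i\ne k\}.$$
From now on, constants may depend on $\mu$, $\Psi$, $d$, $R_0$ and the masses, but not on $a\in\mathcal A$.

We will use the following observation repeatedly. Let $\Omega$ be a ball or a set $\Omega(s,R)$. Let $h$ be divergence free in $\Omega$, with zero flux through each boundary sphere. Suppose that $|h|\le\theta/\varrho^2$ and $|\nabla V|\le C/\varrho$ on each boundary sphere, where $\varrho$ is its radius. Then
$$\Big|\int_\Omega h\cdot\nabla V\Big|\le C\theta.\tag{2.10}$$
Indeed, integrate by parts and subtract from $V$ its mean on each sphere.

Equations of $p$-Laplace type with Dirac masses were solved by Kichenassamy (1987). We include a construction because we need uniform rates.

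**Proposition 2.5 (The energy of point masses).** *For $a\in\mathcal A$ there is a solution $U_a$ of $\operatorname{div}A_0(\nabla U_a)=0$ on $\mathbb R^3\setminus\{a_1,\dots,a_N\}$ such that $|\nabla U_a|\le C$ on $\Omega(d,R_1)$ and*
$$\begin{aligned}\nabla U_a&=\sqrt{m_i}\,\frac{x-a_i}{|x-a_i|^2}+O(|x-a_i|^{\gamma-1})&&\text{on }B_d(a_i),\\ \nabla U_a&=\sqrt M\,\frac x{|x|^2}+O(|x|^{-1-\gamma})&&\text{outside }B_{R_1}.\end{aligned}\tag{2.11}$$
*It is unique up to a constant. The limit (1.4) exists, with error $O(s^\gamma+R^{-\gamma})$. The function $W$ is locally $C^{1,1}$ away from collisions, and*
$$\nabla_iW(a)=-\int T_0(\nabla U_a)\nabla\xi_i\tag{2.12}$$
*for every $\xi_i\in C_c^\infty$ that equals $1$ near $a_i$ and $0$ near the other points.*

*Proof.* Choose $V$, smooth away from the $a_i$, equal to $\sqrt{m_i}\log|x-a_i|$ on $B_d(a_i)$ and to $\sqrt M\log|x|$ outside $B_{R_1}$. Then $\sigma:=\operatorname{div}A_0(\nabla V)-\sum m_i\boldsymbol\delta_{a_i}$ is bounded, has compact support and has integral zero. Minimize
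$$\int\mathcal B_0(\nabla V+\nabla w,\nabla V)-\int\sigma w$$
over all $w$ with $\nabla w\in L^3$. Then $U_a=V+w$ solves the equation, has flux $m_i$ around $a_i$, and satisfies $\int D_0(\nabla U_a,\nabla V)\le C$.

Lemmas 2.1 and 2.2 give the stated bounds, and these give the convergence in (1.4). Uniqueness follows from (2.2) and (2.10) on $\Omega(s,1/s)$ as $s\to0$.

Now let $\xi=\sum\xi_iz_i$ with small $z_i\in\mathbb R^3$, and let $\phi=\mathrm{id}+\xi$. Put $g=A_0(\nabla U_a)$ and $g'=A_0(\nabla U_{a+z})$. We transport potential and flux separately:
$$\tilde U:=U_a\circ\phi^{-1},\qquad\tilde g:=\Big(\frac{\phi'g}{\det\phi'}\Big)\circ\phi^{-1}.$$
The field $\tilde g$ is divergence free away from the points $a_i+z_i$, and it has the same fluxes and asymptotics as $g'$.

Let $\Omega=\Omega(s,1/s)$. By (2.10), the integrals over $\phi(\Omega)$ of $(g'-\tilde g)\cdot\nabla\tilde U$ and $(g'-\tilde g)\cdot\nabla U_{a+z}$ tend to zero with $s$. Let $F_0^*$ be the Legendre transform of $F_0$, so that $Q_0=F_0^*\circ A_0$. Fenchel's inequality gives, up to terms that vanish as $s\to0$,
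$$\int_{\phi(\Omega)}\big(\tilde g\cdot\nabla\tilde U-F_0(\nabla\tilde U)\big)\le\int_{\phi(\Omega)}Q_0(\nabla U_{a+z})\le\int_{\phi(\Omega)}F_0^*(\tilde g).$$
Change variables in the two outer terms and expand in the Jacobian matrix $\xi'$. Since $F_0$ and $F_0^*$ are homogeneous, the second-order remainders are at most $C|\xi'|^2|\nabla U_a|^3$, even near zeros of $\nabla U_a$. Both outer terms equal
$$\int_\Omega Q_0(\nabla U_a)+\int T_0(\nabla U_a):\xi'+O(|z|^2).$$
Therefore
$$\Big|W(a+z)-W(a)+\int T_0(\nabla U_a):\xi'\Big|\le C|z|^2.$$
This proves (2.12). With $\xi_i=\chi_d(\cdot-a_i)$ the constant is uniform in $a$, so $W$ is locally $C^{1,1}$. ∎

In particular, (1.5) has unique solutions up to collisions, and they conserve $\frac12\sum m_i|\dot b_i|^2+W(b)$.

### 2.4 Separated bodies

Let $0<\beta\le1/10$, $r:=\varepsilon^\beta$ and $c_1:=\min_i\sqrt{m_i}$. We call $\hat\rho=\sum\hat\rho_i$ *separated at* $a\in\mathcal A$ if
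$$\hat\rho_i\in\mathcal R_{m_i},\qquad\operatorname{supp}\hat\rho_i\subset\overline{B_{2r}(a_i)},\qquad\varepsilon\|\hat\rho_i\|_{6/5}^2\le L.$$
The shapes of the bodies are arbitrary.

**Proposition 2.6.** *For every sufficiently small $\beta$ there is $0<\alpha\le\beta/4$ such that the following holds for small $\varepsilon$. If $\hat\rho$ is separated at $a$ and $\hat U=U_{\hat\rho}$, then $\int_{B_{R_1}}F(\nabla\hat U)\le CL$, and:*

- (a) $|E(\hat\rho)-\sum E(\hat\rho_i)-W(a)|\le\varepsilon^\alpha$.
- (b) *On any fixed set $\Omega(d',R')$ we have $|\nabla\hat U-\nabla U_a|\le\varepsilon^\alpha$, once $\varepsilon$ is small depending on $d'$ and $R'$.*
- (c) *$\hat U(x)\ge-c_1L/10$ whenever $\operatorname{dist}(x,\operatorname{supp}\hat\rho)\ge r^2$.*
- (d) $-CL\le\int\hat\rho_i\hat U\le E(\hat\rho_i)+c_1m_iL/10$.

*Proof.* We have $\mathcal N(\hat\rho-\bar\rho)\le CL$, so $\int D(\nabla\hat U,\nabla\bar U)\le CL$ by (2.7). In particular $\int F(\nabla\hat U)\le CL$ on every unit ball. Lemma 2.1 gives
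$$|\nabla\hat U(x)|\le CL^{1/3}/\varrho\quad\text{if }\operatorname{dist}(x,\operatorname{supp}\hat\rho)\ge\varrho\text{ and }r^2/2\le\varrho\le1.\tag{2.13}$$
The same bounds hold for $U_i:=U_{\hat\rho_i}$.

By (2.2), Lemma 2.2 applies with $\Lambda=CL$ in three cases: to $\hat U$ on $\{2r<|x-a_i|<d\}$, to $\hat U$ outside $B_{R_1/4}$, and to $U_i$ outside $B_{2r}(a_i)$. Put $s=\sqrt r$ and $\theta=L^{1/2}s^\gamma$. On $\partial B_s(a_i)$ the gradients of $\hat U$, $U_i$ and $U_a$ agree with the radial field up to a relative error $C\theta$. The same is true of $\hat U$ and $U_a$ on $\partial B_{1/s}$.

Write $\Omega=\Omega(s,1/s)$. Integrating the estimates of Lemma 2.2 and using Proposition 2.5, we get
$$\begin{aligned}E(\hat\rho_i)&=\tfrac23m_i^{3/2}\log s-\int_{B_s(a_i)}Q(\nabla U_i)+O(\theta),\\ E(\hat\rho)&=-\tfrac23M^{3/2}\log s-\int_{B_{1/s}}Q(\nabla\hat U)+O(\theta),\\ W(a)&=-\tfrac23\Big(M^{3/2}+\sum m_i^{3/2}\Big)\log s-\int_\Omega Q_0(\nabla U_a)+O(\theta).\end{aligned}\tag{2.14}$$

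On $B_s(a_i)$ the field $h=A(\nabla\hat U)-A(\nabla U_i)$ is divergence free. By (2.3),
$$h\cdot\nabla U_i\le Q(\nabla\hat U)-Q(\nabla U_i)\le h\cdot\nabla\hat U.$$
Hence (2.10) gives
$$\int_{B_s(a_i)}Q(\nabla\hat U)=\int_{B_s(a_i)}Q(\nabla U_i)+O(\theta).\tag{2.15}$$

On $\Omega$ we argue in the same way with $h=A(\nabla\hat U)-A_0(\nabla U_a)$. By (2.1) and (2.13), replacing $A,Q$ by $A_0,Q_0$ in the resulting integrals costs at most $C\varepsilon L^{4/3}s^{-7}\le C\theta$. Thus
$$\Big|\int_\Omega\big(Q(\nabla\hat U)-Q_0(\nabla U_a)\big)\Big|+\int_\Omega|\nabla\hat U-\nabla U_a|^3\le C\theta.$$
Together with (2.14) and (2.15), this proves (a). Interpolating the $L^3$ bound with the Hölder bound $CL^{1/3}$ from Lemma 2.1 proves (b).

For (c), first let $|x|\le R_1$ and use (2.5). By (2.13), the ball $B_{r^2/2}(x)$ contributes at most $CL^{1/3}$. We split the rest as in Lemma 2.3 and obtain, for small $\varepsilon$,
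$$|\hat U(x)|\le CL^{1/3}\big(1+\log(1/r)\big)^{2/3}+C(\varepsilon L)^{1/2}/r\le C\beta^{2/3}L.\tag{2.16}$$
The constant does not depend on $\beta$. Outside $B_{R_1}$, Lemma 2.2 shows that the radial derivative of $\hat U$ is at least $-CL^{1/2}|x|^{-1-\gamma}$. So (c) holds if $\beta$ is small.

The lower bound in (d) follows from Lemma 2.3. For the upper bound, we use $A(p)\cdot p\ge Q(p)$ and (2.14)–(2.16):
$$\int\hat\rho_i\hat U=\int_{\partial B_s(a_i)}\hat U\,A(\nabla\hat U)\cdot\mathbf n-\int_{B_s(a_i)}A(\nabla\hat U)\cdot\nabla\hat U\le E(\hat\rho_i)+C\beta^{2/3}L.\qquad∎$$

We now fix $\beta$ and $\alpha$ such that the proposition holds both for our $N$ masses and for each mass alone.

## 3 Confining the mass

### 3.1 A single body

Put $\mathcal C(\rho):=\int\Psi_\varepsilon(\rho)$. Hölder's inequality gives $\|\sigma\|_{6/5}^2\le\|\sigma\|_1^{2/3}\int|\sigma|^{4/3}$. By ($\Psi$2), for $\sigma\ge0$ and every $\theta>0$,
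$$\varepsilon\|\sigma\|_{6/5}^2\le\|\sigma\|_1^{2/3}\big(C_\theta\|\sigma\|_1+\theta\,\mathcal C(\sigma)\big).\tag{3.1}$$
Let $e_\varepsilon(m)$ be the infimum of $E+\mathcal C$ over all compactly supported $\rho\in\mathcal R_m$. The *excess* of such a density is
$$X(\rho):=E(\rho)+\mathcal C(\rho)-e_\varepsilon(m)\ge0.$$

We need the following result of Frenkler (2024a, Section 3). Let $\lambda\in C^1((0,\infty))$ satisfy $\lambda(y)\ge cy^{-1/2}$ for small $y$, $\lambda(\infty)=0$ and $-Cy^{-3/2}\le\lambda'\le0$. Let $g_\rho$ be the modulus of the Newtonian field of $\rho$. Under ($\Psi$1) and ($\Psi$2), the functional
$$\int\Psi(\rho)\,dx-\frac1{4\pi}\int\int_{g_{\bar\rho}(x)}^{g_\rho(x)}(1+\lambda(y))\,y\,dy\,dx\tag{3.2}$$
has a continuous, compactly supported minimizer among spherically symmetric densities of mass $m$. If $\Psi$ is given by (1.7), this minimizer is the density of an isotropic $f\in C_c(\mathbb R^6)$ with $\iint(\frac12|v|^2f+\Phi(f))=\int\Psi(\rho)$.

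**Lemma 3.1 (Ground states).** *The infimum $e_\varepsilon(m)$ is attained, and $e_\varepsilon(m)=e_1(m)-\frac23m^{3/2}L$. Moreover, $\mathcal C(\rho)\le C+2X(\rho)$.*

*Proof.* By (2.9) we may take $\varepsilon=1$. We first show that symmetric decreasing rearrangement lowers $E$, by the classical comparison argument (Talenti 1979).

Let $\rho$ have compact support. By Lemma 2.2, $U_\rho=\sqrt m\log|x|+c_\rho+O(|x|^{-\gamma})$ at infinity. Put $u=(\sqrt m\log R+c_\rho-U_\rho)_+$. The field equation and the inequalities of Hardy–Littlewood, Pólya–Szegő and Fenchel give
$$\int_{\{u>0\}}Q(\nabla U_\rho)=\int\big(\rho u-F(\nabla u)\big)\le\int\big(\rho^*u^*-F(\nabla u^*)\big)\le\int_{\{u^*>0\}}Q(\nabla U_{\rho^*}).$$
By the asymptotics of $U_\rho$, replacing the first and last domains by $B_R$ changes these integrals by $o(1)$ as $R\to\infty$. Hence $E(\rho)\ge E(\rho^*)$.

For spherical $\rho$ we have $4\pi|A(\nabla U_\rho)|=g_\rho$. So $E+\mathcal C$ equals (3.2) up to a constant, with $\lambda(\mu(s)s)=1/\mu(s)-1$. This $\lambda$ has the required properties by ($\mu$1) and ($\mu$2), so the infimum is attained.

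The same argument for $\Psi/2$ shows that $E+\mathcal C/2$ is bounded below. This is the last claim. ∎

Proposition 2.6(d) and Lemma 3.1 show that, for separated $\hat\rho$ and small $\varepsilon$,
$$-CL\le\int\hat\rho_i\hat U\le-\tfrac12c_1m_iL+X(\hat\rho_i).\tag{3.3}$$

**Lemma 3.2 (A body of bounded excess does not split).** *Let $0<\theta<m_i/3$, and let $\varepsilon$ be small depending on $\theta$. Suppose that $\rho\in\mathcal R_{m_i}$ is supported in $\overline{B_{2r}(a_i)}$ and that $X(\rho)\le1$. Then some cube of side $r^2$ contains a mass of at least $m_i-6\theta$.*

*Proof.* For a coordinate $x_l$, choose $s'<s''$ such that the half-spaces $\{x_l<s'\}$ and $\{x_l>s''\}$ each contain the mass $\theta$. It suffices to show that $s''-s'\le r^2$.

Restrict $\rho$ to these two half-spaces and to the slab between them, and normalize each piece to the mass $m_i$. This writes $\rho=\sum_{k=1}^3\lambda_k\rho^k$ as a convex combination with $\lambda_k\ge\theta/m_i$. By Lemma 3.1 and ($\Psi$3), $\mathcal C(\rho^k)\le C_\theta$. Hence $E(\rho^k)\ge E(\rho)-C_\theta$. By (3.1), Proposition 2.6 applies to each $\rho^k$ as a single body.

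Write $U^k=U_{\rho^k}$. Averaging (2.8) gives
$$\sum_k\lambda_k\Big[E(\rho^k)-E(\rho)+\int\mathcal B(\nabla U_\rho,\nabla U^k)\Big]=0.$$
It follows that $X(\rho^k)\le C_\theta$ and, by (2.2), that $\int D(\nabla U^1,\nabla U^2)\le C_\theta$.

If $s''-s'>r^2$, then (2.6), (3.3) and Proposition 2.6(c) give
$$C\int D(\nabla U^1,\nabla U^2)\ge-\int(\rho^1-\rho^2)(U^1-U^2)\ge\tfrac45c_1m_iL-C_\theta.$$
This is impossible for small $\varepsilon$. ∎

### 3.2 Several bodies

That the Mondian energy penalizes distant mass logarithmically was shown for one spherical body by Frenkler (2024a, Lemma 3.4). We need a bound of this kind for several bodies without symmetry, and it must be linear in the escaped mass.

**Proposition 3.3.** *There is $\delta_0>0$ such that the following holds for every $\Lambda$ and all $\varepsilon$ that are small depending on $\Lambda$. Let $a\in\mathcal A$ and $\rho\in\mathcal R_M$ satisfy*
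$$\mathcal C(\rho)\le\Lambda L,\qquad\int|x|\rho\le L^2,\qquad\sum_i\int_{B_r(a_i)}\rho\ge M-\delta_0,\qquad\int_{B_{2r}(a_i)}\rho\le m_i+\delta_0.$$
*For a suitable $r'\in[r,2r]$ put $K_i:=B_{r'}(a_i)$, $O:=\mathbb R^3\setminus\bigcup K_i$, and*
$$m_i':=\int_{K_i}\rho,\qquad\delta:=\int_O\rho,\qquad\nu:=\sum_i(m_i'-m_i)_+,\qquad\hat\rho_i:=\frac{m_i}{m_i'}1_{K_i}\rho.$$
*Then $|m_i'-m_i|\le m_i/2$, and $\hat\rho=\sum\hat\rho_i$ is separated at $a$. The difference $\sigma:=\rho-\hat\rho$ satisfies*
$$\|\sigma\|_1=2(\delta+\nu),\qquad\mathcal N(\sigma)\le(\delta+\nu)L+\mathcal C(1_O\rho)+\varepsilon^\alpha.\tag{3.4}$$
*Furthermore,*
$$\begin{aligned}E(\rho)+\sum_i\mathcal C(1_{K_i}\rho)\ge{}&\sum_ie_\varepsilon(m_i)+W(a)+\frac12\sum_iX(\hat\rho_i)+\frac{c_1}4\delta L\\&-C\nu L-\frac14\mathcal C(1_O\rho)-C\varepsilon^\alpha.\end{aligned}\tag{3.5}$$

*Proof.* The interval $[r,2r]$ contains at least $1/(2r)$ disjoint intervals of length $r^2$. We can therefore choose $r'$ such that the shells $\Sigma=\bigcup_i\{r'\le|x-a_i|<r'+r^2\}$ contain a mass of at most $2Mr$.

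We have $\sum(m_i-m_i')_+=\delta+\nu\le(N+1)\delta_0$. For small $\delta_0$ this gives the bound on $m_i'$. By (3.1), $\varepsilon\|\rho\|_{6/5}^2=o(L)$, so $\hat\rho$ is separated.

Write
$$\sigma=1_O\rho-\sum_i\frac{m_i-m_i'}{m_i}\,\hat\rho_i.$$
This gives the value of $\|\sigma\|_1$. Splitting the integral at $|x|=1/\varepsilon$ shows that $\Theta(\sigma)\le C(\delta+\nu)L^{2/3}+C\varepsilon L^3$. By (3.1),
$$\|\sigma\|_*^2\le C\delta^{2/3}\big(\delta+\mathcal C(1_O\rho)\big)+C(\delta+\nu)^2L.$$
Hence
$$\mathcal N(\sigma)\le C\big(\delta_0^{1/2}+L^{-1/3}\big)\big((\delta+\nu)L+\mathcal C(1_O\rho)\big)+\varepsilon^\alpha,\tag{3.6}$$
which proves (3.4).

By (2.7), (2.8) and Proposition 2.6(a),
$$E(\rho)\ge\sum_iE(\hat\rho_i)+W(a)+\int\sigma\hat U-C\mathcal N(\sigma)-\varepsilon^\alpha.$$
On $O\setminus\Sigma$ we have $\hat U\ge-c_1L/10$. Lemma 2.3 and (3.1) give $\int_\Sigma\rho|\hat U|\le C_\Lambda r^{1/3}L\le\varepsilon^\alpha$. Together with (3.3), this yields
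$$\int\sigma\hat U\ge\frac25c_1\delta L-C\nu L-C\delta_0\sum_iX(\hat\rho_i)-\varepsilon^\alpha.$$
Finally, ($\Psi$3) and Lemma 3.1 give
$$\mathcal C(1_{K_i}\rho)\ge\mathcal C(\hat\rho_i)-C(\delta+\nu)\big(1+X(\hat\rho_i)\big).$$
Combine the last three estimates with (3.6). Choosing first $\delta_0$ and then $\varepsilon$ small gives (3.5). ∎

## 4 The force on a body

The force on a body is determined by the stress in the space between the bodies. We show that this stress depends almost linearly on the escaped mass, however that mass is distributed. The proof combines a weighted Poincaré inequality with the truncation method of Boccardo & Gallouët (1989).

**Proposition 4.1.** *Let $\hat\rho$ be separated at $a$, let $\rho\in\mathcal R_M$, and put $\sigma=\rho-\hat\rho$. For small $\varepsilon$,*
$$\int_{\Omega(d,R_1)}\big|T(\nabla U_\rho)-T_0(\nabla U_a)\big|\le C\big(L\|\sigma\|_1+\mathcal N(\sigma)+\varepsilon^\alpha\big).$$

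*Proof.* Write $\Omega=\Omega(d,R_1)$ and $\hat U=U_{\hat\rho}$.

*Step 1: A weighted Poincaré inequality.* By (2.11) we can choose $d'<d$ and $R'\ge R_1$, independent of $a$, with two properties. First, $U_a\le\inf_\Omega U_a-1$ on the spheres $\partial B_{d'}(a_i)$. Second, $|\nabla U_a|\ge c$ on $S:=S_{R'}$.

Let $\Omega'=\Omega(d',2R')$, and let $u_0$ be the maximum of $\hat U$ on these spheres. By Proposition 2.6(b),
$$\hat U>u_0\text{ on }\Omega,\qquad|\nabla\hat U|\ge c\text{ on }S,\qquad|\hat U-u_0|+|\nabla\hat U|\le C\text{ on }\Omega'.$$

Let $u\in H^1(\Omega')$ be bounded, with median zero on $S$. Test the equation $\operatorname{div}A(\nabla\hat U)=0$ on $\Omega'$ with $(\hat U-u_0)_+\chi_{R'}u^2$, which vanishes on $\partial\Omega'$. Put
$$J:=\int_{\Omega'\cap\{\hat U>u_0\}}\chi_{R'}u^2|\nabla\hat U|^3.$$
The Cauchy–Schwarz inequality gives
$$J\le CJ^{1/2}\Big(\int_{\Omega'}|\nabla\hat U||\nabla u|^2\Big)^{1/2}+C\int_Su^2.$$
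The ordinary Poincaré inequality on $S$ controls the last term. Hence
$$\int_\Omega u^2|\nabla\hat U|^3\le C\int_{\Omega'}|\nabla\hat U||\nabla u|^2.\tag{4.1}$$

*Step 2: Truncation.* Let $w$ be $U_\rho-\hat U$ minus a median of this difference on $S$, and put $\tau=\|\sigma\|_1+\varepsilon$. On $\Omega'$ we have $|\nabla\hat U||\nabla w|^2\le CD(\nabla U_\rho,\nabla\hat U)$.

For $\lambda>0$, the function $u=\max(-\lambda,\min(w,\lambda))$ belongs to $\mathcal D$. Inserting it first into (2.6) and then into (4.1) gives
$$\int_{\Omega'\cap\{|w|<\lambda\}}|\nabla\hat U||\nabla w|^2\le C\lambda\tau,\qquad\int_{\Omega\cap\{|w|\ge\lambda\}}|\nabla\hat U|^3\le\frac{C\tau}\lambda.$$
We use these bounds and the Cauchy–Schwarz inequality to estimate the integral of $|\nabla\hat U|^2|\nabla w|$ over parts of $\Omega$.

- On $\{|w|<\tau\}$ it is at most $C\tau$.
- On $\{\lambda\le|w|<2\lambda\}$ it is at most $C(\tau/\lambda)^{1/2}(\lambda\tau)^{1/2}=C\tau$.
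- On $\{|w|\ge1\}$ it is at most $C\tau^{1/2}\mathcal N(\sigma)^{1/2}$, by (2.7).

Since $\tau\ge\varepsilon$, at most $CL$ sets of the second kind are needed to cover the rest of $\Omega$. Therefore
$$\int_\Omega|\nabla\hat U|^2|\nabla w|\le CL\tau+C\mathcal N(\sigma).\tag{4.2}$$

*Step 3: The stress.* We have
$$|T(p)-T(q)|\le C\mu_\varepsilon(|p|+|q|)(|p|+|q|)|p-q|\le C|q|^2|p-q|+CD(p,q).$$
Apply this with $p=\nabla U_\rho$ and $q=\nabla\hat U$, and use (4.2) and (2.7). It remains to note that $|T(\nabla\hat U)-T_0(\nabla U_a)|\le C\varepsilon^\alpha$ on $\Omega$, by (2.1) and Proposition 2.6(b). ∎

## 5 Motion

### 5.1 Solutions and initial data

We describe the matter by its density $\rho$, momentum density $j$, momentum flux $\Pi$ and energy density $\eta$. For collisionless matter,
$$j=\int vf\,dv,\qquad\Pi=\int v\otimes v\,f\,dv,\qquad\eta=\int\Big(\tfrac12|v|^2f+\Phi_\varepsilon(f)\Big)dv.\tag{5.1}$$
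For a fluid, $j=\rho u$, $\Pi=\rho u\otimes u+PI$ and $\eta=\frac12\rho|u|^2+\Psi_\varepsilon(\rho)$. By (1.7) and ($\Psi$3), in both cases
$$\eta\ge\frac{|j|^2}{2\rho}+\Psi_\varepsilon(\rho),\qquad|\Pi|\le C_\Pi\,\eta,\tag{5.2}$$
with a fixed constant $C_\Pi$.

**Definition 5.1.** A tuple $(\rho,j,\Pi,\eta)$ on $[0,t^*)$ is an *admissible motion* with data $(\rho^0,j^0,\eta^0)$ if the following holds.

- (M1) The measures $\rho(t)$ depend narrowly continuously on $t$. The quantities $\Pi(t)$ and $\eta(t)$ are finite measures, weakly measurable and locally bounded in $t$. For a.e. $t$ we have $\rho(t)\in\mathcal R_M$, $j(t)\in L^1$ and (5.2).
- (M2) In the sense of distributions, with initial values $\rho^0$ and $j^0$,
$$\partial_t\rho+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}\big(\Pi+T(\nabla U_\rho)\big)=0.$$
- (M3) For a.e. $t$, $\ \eta(t)(\mathbb R^3)+E(\rho(t))\le\int\eta^0+E(\rho^0)$.

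This is the class of solutions meant in Theorems 1.1 and 1.2. It allows shocks and defect measures. Proposition A.1 gives a global admissible solution of the collisionless Boltzmann equation for all bounded, compactly supported data.

Let $b$ be a solution of (1.5).

**Definition 5.2.** The data are *prepared for $b$ with error* $\omega\in[0,1]$ if they satisfy the first inequality in (5.2), vanish outside the balls $K_i^0:=B_{\sqrt\varepsilon}(b_i(0))$, and satisfy
$$\int_{K_i^0}\rho^0=m_i,\qquad\Big|\int_{K_i^0}j^0-m_i\dot b_i(0)\Big|\le\omega,$$
$$\int_{K_i^0}\eta^0+E(1_{K_i^0}\rho^0)\le e_\varepsilon(m_i)+\tfrac12m_i|\dot b_i(0)|^2+\omega.$$

Each condition concerns one body in isolation. For example, if the $f_i$ are the ground states of Section 3.1, then
$$f^0(x,v)=\varepsilon^{-3}\sum_if_i\Big(\frac{x-b_i(0)}\varepsilon,\,v-\dot b_i(0)\Big)\tag{5.3}$$
is prepared with $\omega=0$ for small $\varepsilon$. More generally, $f_i$ may be any bounded, compactly supported distribution of mass $m_i$, mean velocity zero and spatial support in $B_{\varepsilon^{-1/2}}$, whose energy plus Casimir functional exceeds the minimum by at most $\omega$. Fluid data are built in the same way.

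### 5.2 The point-mass limit

Let $\|\cdot\|_{BL}$ be the norm dual to $\|\psi\|_\infty+\|\nabla\psi\|_\infty$.

**Theorem 5.3.** *Let $b$ solve (1.5) on $[0,t^*)$, where $t^*\le\infty$, and assume that it stays bounded and away from collisions. Then there are $\alpha,c,C,\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, consider any admissible motion whose data are prepared for $b$ with error $\omega$, and put*
$$\Delta(t):=(\omega+\varepsilon^\alpha)\exp\big(Ct\sqrt{\log(1/\varepsilon)}\big).$$
*For a.e. $t<t^*$ with $\Delta(t)\le c$,*
$$\Big\|\rho(t)-\sum_im_i\boldsymbol\delta_{b_i(t)}\Big\|_{BL}+\Big\|j(t)-\sum_im_i\dot b_i(t)\boldsymbol\delta_{b_i(t)}\Big\|_{BL}\le C\Delta(t).$$
*The estimate for $\rho$ holds for every such $t$.*

*Proof.* Choose $d$ and $R_0$ such that $|b_i|\le R_0-1$ and $|b_i-b_k|\ge8d$. Then
$$\mathcal A(t):=\{a:|a_i-b_i(t)|\le d/2\text{ for all }i\}\subset\mathcal A.$$
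The velocities $\dot b_i$ are bounded, because (1.5) conserves energy. Since $\Delta(t)\le1$ implies $t<L$ for small $\varepsilon$, we only consider such times.

*Step 1: Rough bounds.* The initial bodies have bounded excess. By Lemma 3.1 and (3.1), $\rho^0$ is separated at $b(0)$. Proposition 2.6(a), (M3) and energy conservation for $b$ give, for a.e. $t$,
$$\eta(\mathbb R^3)+E(\rho)\le\sum_ie_\varepsilon(m_i)+\frac12\sum_im_i|\dot b_i(t)|^2+W(b(t))+N\omega+\varepsilon^\alpha.\tag{5.4}$$

Let $I(t)=\int|x|\rho(t)$. Compare $\rho$ with $\bar\rho$ in (2.7) and (2.8). Jensen's inequality and (3.1) give
$$E(\rho)\ge-C\big(L+\log(2+I)\big)-\tfrac12\mathcal C(\rho).$$
Hence $\eta(\mathbb R^3)\le C(L+\log(2+I))$. On the other hand, $I(t)\le C+\int_0^t\|j\|_1$ and $\|j\|_1^2\le2M\eta(\mathbb R^3)$. For $t\le L$ and small $\varepsilon$, these inequalities imply
$$I\le L^2,\qquad\mathcal C(\rho)\le\eta(\mathbb R^3)\le CL.\tag{5.5}$$

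*Step 2: The quantities to be controlled.* Put $\xi_i(t,x)=\chi_{2d}(x-b_i(t))$. The errors in mass, position and momentum are
$$n_i=\int\xi_i\rho-m_i,\qquad y_i=\int\xi_i\,(x-b_i)\rho,\qquad q_i=\int\xi_ij-m_i\dot b_i.$$
By (M2) they have absolutely continuous representatives. Let
$$Z(t)=\omega+\varepsilon^\alpha+\sum_i\big(L|n_i|+|y_i|+|q_i|\big),$$
$$\kappa(t)=M-\max_{a\in\mathcal A(t)}\sum_i\int\chi_{r/2}(x-a_i)\rho(t).$$
Both functions are continuous, with $Z(0)\le C(\omega+\varepsilon^\alpha)$ and $\kappa(0)=0$.

Let $z_0>0$ be a small constant. Let $t_1\le\min(t^*,L)$ be maximal such that $\kappa\le\delta_0$ and $Z\le z_0$ on $[0,t_1)$. For a.e. $t<t_1$, take a maximizer $a$ in the definition of $\kappa(t)$. By (5.5), Proposition 3.3 applies, and we use its notation.

Since $\xi_i=1$ on $K_i$, we have $m_i'\le m_i+n_i$ and $|y_i-m_i'(a_i-b_i)|\le C(r+\delta)$. Together with (5.2), this gives
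$$\nu L\le Z,\qquad|a-b|\le C(Z+\delta),\qquad\int_O|j|\le\sqrt{2\delta\,\eta(O)}.\tag{5.6}$$

*Step 3: The energy.* Use (5.2) and $|j|^2/2\rho\ge\dot b_i\cdot j-\frac12\rho|\dot b_i|^2$ on $K_i$. We obtain
$$\eta(K_i)\ge\mathcal C(1_{K_i}\rho)+\tfrac12m_i|\dot b_i|^2-CZ-C\sqrt{\delta\,\eta(O)}.$$
Insert this and (3.5) into (5.4). Since $\mathcal C(1_O\rho)\le\eta(O)$ and $|W(a)-W(b)|\le C(Z+\delta)$,
$$\frac12\sum_iX(\hat\rho_i)+\frac{c_1}4\delta L+\frac34\eta(O)\le CZ+C\delta+C\sqrt{\delta\,\eta(O)}.$$
For large $L$ the last two terms can be absorbed. Thus
$$\sum_iX(\hat\rho_i)+\delta L+\eta(O)+|a-b|\le CZ,\qquad\int_O(\rho+|j|)\le\frac{CZ}{\sqrt L}.\tag{5.7}$$

*Step 4: The balance laws.* By (M2) and (1.5),
$$\begin{aligned}\dot n_i&=\int(j-\rho\dot b_i)\cdot\nabla\xi_i,\\ \dot y_i&=q_i-n_i\dot b_i+\int(x-b_i)\,(j-\rho\dot b_i)\cdot\nabla\xi_i,\\ \dot q_i&=\int(\Pi-j\otimes\dot b_i)\nabla\xi_i+\int T(\nabla U_\rho)\nabla\xi_i+\nabla_iW(b).\end{aligned}$$
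The support of $\nabla\xi_i$ lies in $O\cap\Omega(d,R_1)$. So (5.7) gives $L|\dot n_i|\le C\sqrt L\,Z$ and $|\dot y_i|\le CZ$. With (5.2), it also bounds the first integral in $\dot q_i$ by $CZ$.

For the remaining terms we use (2.12), the Lipschitz continuity of $\nabla W$ and Proposition 4.1, followed by (3.4), (5.6) and (5.7):
$$\Big|\int T(\nabla U_\rho)\nabla\xi_i+\nabla_iW(b)\Big|\le C\big(L\|\sigma\|_1+\mathcal N(\sigma)+\varepsilon^\alpha+|a-b|\big)\le CZ.$$
Hence $\dot Z\le C\sqrt L\,Z$ almost everywhere, and $Z\le C\Delta$ on $[0,t_1)$.

*Step 5: Conclusion.* Choose $z_0$ so small that (5.7) gives $X(\hat\rho_i)\le1$ and $|a-b|\le d/4$. Apply Lemma 3.2 to each $\hat\rho_i$ with $\theta=\delta_0/(48N)$. The centres of the resulting cubes form a point of $\mathcal A(t)$. Since $1_{K_i}\rho\le2\hat\rho_i$,
$$\kappa(t)\le\delta+12N\theta\le\delta_0/2.$$
By continuity this holds on all of $[0,t_1)$. If $c$ is small, then $\Delta\le c$ also gives $Z\le z_0/2$. Therefore every $t<t^*$ with $\Delta(t)\le c$ lies below $t_1$.

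At a.e. such time, (3.5), (5.4), (5.7) and Lemma 3.1 show that $\eta(\mathbb R^3)\le C$, so $\|j\|_1\le C$. The ball $K_i$ lies within $CZ$ of $b_i$. It contains the mass $m_i$ and the momentum $m_i\dot b_i$, up to errors $CZ$. Outside these balls, $\rho+|j|$ has integral at most $CZ$. This proves the estimate, and for $\rho$ it extends to all such times by continuity. ∎

If $\omega$ is bounded by a positive power of $\varepsilon$, then so is $\Delta(t)$ for $t\le c'\sqrt L$ with $c'$ small. Together with Propositions 2.5 and A.1, this proves Theorems 1.1 and 1.2.

## 6 Discussion of the assumptions

*Closeness to ground states.* The static results, Propositions 2.6 and 4.1, hold for bodies of any shape. Closeness to a ground state is used to control the escape and exchange of mass. On a fixed time interval, Theorem 5.3 tolerates any error $\omega=o(e^{-C\sqrt L})$, which may be larger than every power of $\varepsilon$. It does not cover a fixed excess energy, such as that of a rotating disc. In that case the conservation laws alone do not seem to exclude a runaway transfer of mass to the heaviest body. We have also used the same $\Phi$ or $\Psi$ for all bodies.

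*Wide separation.* The masses are fixed while the separations grow, so the field between the bodies is far below $a_0$. For compact bodies at separations comparable to $\sqrt{Gm/a_0}$, the depth of the wells is a power of $1/\varepsilon$ instead of a logarithm. Step 4 above then gives no useful bound.

*The field theory.* We treat AQUAL. In the quasi-linear formulation (Milgrom 2010) the static two-body force is the same. However, our proofs of Propositions 2.5 and 4.1 use the convex variational structure of (1.2) and do not carry over directly.

*Existence.* For collisionless matter the theorem applies to solutions that exist for all times. For fluids it applies to every admissible solution as long as it exists, but we do not prove existence.

## 7 Applying the result to a binary

By the uniqueness of $U_a$, the function $W$ is invariant under rigid motions, and $U_{\lambda a}=U_a(\cdot/\lambda)$ up to a constant. Inserting this into (1.4) gives the scaling law of Milgrom (1997),
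$$W(\lambda a)=W(a)+\Gamma\log\lambda,\qquad\Gamma:=\frac23\Big(M^{3/2}-\sum_im_i^{3/2}\Big).$$
For $N=2$ it follows that $W=\Gamma\log|a_1-a_2|+\text{const}$. The equations (1.5) become
$$m_1\ddot b_1=-m_2\ddot b_2=-\Gamma\,\frac{b_1-b_2}{|b_1-b_2|^2},\tag{7.1}$$
which is the force law (1.1).

**Corollary 7.1.** *Let $b$ be a solution of (7.1) with zero total momentum and non-zero angular momentum. There are $\alpha',c>0$ such that, for small $\varepsilon$, every global admissible motion with the data (5.3) satisfies*
$$\|\rho(t)-m_1\boldsymbol\delta_{b_1(t)}-m_2\boldsymbol\delta_{b_2(t)}\|_{BL}\le\varepsilon^{\alpha'},\qquad0\le t\le c\sqrt{\log(1/\varepsilon)}.$$

*Proof.* The effective potential for the distance $\ell=|b_1-b_2|$ is $\Gamma\log\ell$ plus a positive multiple of $\ell^{-2}$. It tends to infinity both as $\ell\to0$ and as $\ell\to\infty$. So Theorem 5.3 applies with $t^*=\infty$ and $\omega=0$. ∎

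For instance, take $\mu(s)=s/(1+s)$ and $\Phi(f)=f^2$. Two such polytropic galaxies, launched on a circular orbit, stay close to it for a number of revolutions that tends to infinity with their separation. In physical units their relative speed $V$ is given by
$$V^2=\frac23\sqrt{Ga_0}\;\frac{m_1+m_2}{m_1m_2}\Big[(m_1+m_2)^{3/2}-m_1^{3/2}-m_2^{3/2}\Big],$$
independently of the separation.

## References

- Bekenstein J., Milgrom M., 1984, ApJ, 286, 7
- Bethuel F., Brezis H., Hélein F., 1994, *Ginzburg–Landau Vortices*. Birkhäuser, Boston
- Boccardo L., Gallouët T., 1989, J. Funct. Anal., 87, 149
- Colliander J. E., Jerrard R. L., 1998, Int. Math. Res. Not., no. 7, 333
- Felten J. E., 1984, ApJ, 286, 3
- Frenkler J., 2024a, arXiv:2402.11043
- Frenkler J., 2024b, arXiv:2403.13498
- Horst E., Hunze R., 1984, Math. Methods Appl. Sci., 6, 262
- Jerrard R. L., 1999, Calc. Var. Partial Differential Equations, 9, 1
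- Jerrard R. L., Spirn D., 2008, Arch. Ration. Mech. Anal., 190, 425
- Kichenassamy S., 1987, Manuscripta Math., 57, 281
- Lieberman G. M., 1991, Comm. Partial Differential Equations, 16, 311
- Milgrom M., 1983, ApJ, 270, 365
- Milgrom M., 1994, ApJ, 429, 540
- Milgrom M., 1997, Phys. Rev. E, 56, 1148
- Milgrom M., 1998, ApJ, 496, L89
- Milgrom M., 2010, MNRAS, 403, 886
- Milgrom M., 2014, Phys. Rev. D, 89, 024016
- Rein G., 2007, in *Handbook of Differential Equations: Evolutionary Equations*, Vol. 3. Elsevier, p. 383
- Rein G., 2015, Kinet. Relat. Models, 8, 381
- Talenti G., 1979, Ann. Mat. Pura Appl., 120, 159
- Widman K.-O., 1971, Manuscripta Math., 5, 299
- Zhao H., Famaey B., Lüghausen F., Kroupa P., 2013, A&A, 557, L3

## A Appendix

We construct admissible collisionless motions by the regularization method known from the Vlasov–Poisson system (Horst & Hunze 1984). Here $\varepsilon$ is fixed, and constants may depend on it.

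**Proposition A.1.** *Let $f^0\ge0$ be bounded and compactly supported, with mass $M$. Then the collisionless Boltzmann equation has a global bounded weak solution $f\ge0$ with initial value $f^0$. Its moments $\rho$ and $j$, together with suitable $\Pi$ and $\eta$, form an admissible motion whose data are the moments of $f^0$.*

*Proof.* *Compactness of the field.* Suppose that $\rho_k\rightharpoonup\rho$ in $L^{5/3}$, with mass $M$ and bounded second moments. By (2.7), $w_k=U_{\rho_k}-U_\rho$ satisfies $\int F(\nabla w_k)\le C$, so $(w_k)$ is precompact in $L^{5/2}_{loc}$. By Lemma 2.3, the tails of $\int(\rho_k-\rho)w_k$ and $\int(\rho_k-\rho)U_\rho$ are uniformly small. Both integrals therefore tend to zero. Now (2.6) and (2.8) give
$$\nabla U_{\rho_k}\to\nabla U_\rho\text{ in }L^2_{loc},\qquad E(\rho_k)\to E(\rho).\tag{A.1}$$

*The regularized problem.* Let $\zeta_k$ be a radial mollifier at scale $1/k$, and replace $\nabla U$ in (1.3) by $\mathcal G[\rho]=\zeta_k*\nabla U_{\zeta_k*\rho}$. If $\rho$ is supported in $B_R$, then (2.7) bounds $\mathcal G[\rho]$ and its derivative by $C_k\log(2+R)$. By (A.1), $\mathcal G[\rho]$ depends continuously on such $\rho$.

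Solve the equation first with a time delay in the field. The radius of the support obeys $\ddot R\le C_k\log(2+R)$ in integrated form, so it stays finite. The Arzelà–Ascoli theorem lets the delay tend to zero. We obtain a global solution $f_k$ that is transported by a volume-preserving flow. Let $\rho_k,j_k,\Pi_k,\eta_k$ be its moments (5.1), and put $\tilde\rho_k=\zeta_k*\rho_k$ and $U_k=U_{\tilde\rho_k}$.

By (2.8), $\int(\rho'-\rho)U_{\rho'}\le E(\rho')-E(\rho)\le\int(\rho'-\rho)U_\rho$. Together with (A.1), this gives $\frac d{dt}E(\tilde\rho_k)=\int j_k\cdot\mathcal G[\rho_k]$. Hence $\int\eta_k+E(\tilde\rho_k)$ is constant.

Since $\mathcal C(\tilde\rho_k)\le\mathcal C(\rho_k)\le\int\eta_k$, Lemma 3.1 bounds $\int\eta_k$ uniformly. As $f_k\le\|f^0\|_\infty$, the usual interpolation bounds $\rho_k$ in $L^{5/3}$. The second spatial moments are bounded on finite time intervals.

*The limit.* Along a subsequence, $f_k$, $\Pi_k$ and $\eta_k$ converge weak-$*$. By the continuity equation, we may also assume that $\rho_k(t)$ and $\tilde\rho_k(t)$ converge weakly in $L^{5/3}$ to $\rho(t)$ for every $t$. The bound on the kinetic energy identifies $\rho$ and the limit of $j_k$ as moments of the limit $f$. By (A.1), $f$ is a weak solution. Lower semicontinuity gives (M1) and (M3).

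It remains to check the balance of momentum. The function $U_k$ minimizes $\int(F(\nabla U)+\tilde\rho_kU)$ under compactly supported variations. Varying the independent variable gives, for every vector field $\xi\in C_c^\infty$,
$$\int\tilde\rho_k\,\xi\cdot\nabla U_k=-\int T(\nabla U_k):\xi'.$$
The regularized force $\int\rho_k\,\xi\cdot\mathcal G[\rho_k]$ differs from the left side by at most $Ck^{-1}\|\tilde\rho_k\|_2\le Ck^{-7/10}$. By (A.1), $T(\nabla U_k)\to T(\nabla U_\rho)$ in $L^1_{loc}$, boundedly on finite time intervals. This proves (M2). ∎
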